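\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\HH}{\mathrm H}
\newcommand{\RR}{\mathrm R}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Kb}{{\bar K}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

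\title{Good reduction and fundamental groups of hyperbolic polycurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a hyperbolic polycurve over a discretely valued field of characteristic $0$ and residue characteristic $p$. Let $b$ be the largest first Betti number of a fibre in its tower. For $p>b+1$, and in every dimension, we prove that $X$ has good reduction if and only if inertia acts trivially on its $\ell$-adic cohomology and by inner automorphisms on its prime-to-$p$ fundamental group. The bound on $p$ is sharp. The fundamental group alone suffices when $p>2|\chi(X)|+1$; in dimension at least $3$ the previous bound was a tower of exponentials. Using another quotient of the fundamental group, we also obtain a criterion of Oda--Tamagawa type with no restriction on $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a discrete valuation ring with fraction field $K$ and residue characteristic $p>0$, and let $I$ be an inertia subgroup of $\mathrm{Gal}(\Kb/K)$. By the criterion of N\'eron--Ogg--Shafarevich, an abelian variety over $K$ has good reduction exactly when $I$ acts trivially on its $\ell$-adic cohomology \cite{ST68}. Cohomology does not detect good reduction of curves, but the fundamental group does. Oda \cite{Od95} and Tamagawa \cite[Theorem~5.3]{Ta97} showed that a hyperbolic curve has good reduction exactly when the outer action of $I$ on its pro-$\ell$ fundamental group is trivial.

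The basic anabelian varieties of higher dimension are the \emph{hyperbolic polycurves}, cf.\ \cite{Ho14,Ca26}. These are the towers
\begin{equation}\label{eq-tower}
X=X_n\longrightarrow X_{n-1}\longrightarrow\cdots\longrightarrow X_1\longrightarrow X_0=\Spec K
\end{equation}
in which every arrow is a family of hyperbolic curves. Examples include Kodaira fibrations and configuration spaces of hyperbolic curves. We say that $X$ has \emph{good reduction} if \eqref{eq-tower} extends to a tower of the same kind over $R$. Write $b_i$ for the first Betti number and $-e_i$ for the Euler characteristic of a fibre of $X_i\to X_{i-1}$, and put
\[
\chi(X)=\prod_{i=1}^n(-e_i),\qquad b=\max_{2\le i\le n}b_i,\qquad
N=\max_{2\le i\le n}\ b_i\,e_2e_3\cdots e_{i-1}.
\]
Let $\Delta_X^{p'}$ be the maximal prime-to-$p$ quotient of $\Delta_X=\pi_1(X_\Kb)$, with its outer action
\[
\omega_X:I\longrightarrow\Out(\Delta_X^{p'}).
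\]

The problem of extending the Oda--Tamagawa criterion to polycurves was taken up by Nagamachi \cite{Na16,Na18,Na21}. He proved that good reduction forces $\omega_X$ to be trivial. He obtained the converse in the following cases \cite[Theorems~1.2 and~1.3]{Na18}, where $\beta=\max_{1\le i\le n}b_i$.
\begin{enumerate}
\item[(a)] $n=2$ and $p>\beta+1$.
\item[(b)] $n\ge3$ and $p>2^{\beta f(n)}$, where $f(3)=2^{\beta^2}$ and $f(m+1)=f(m)\,2^{\beta^2f(m)^3}$.
\end{enumerate}
He also treated residue characteristic $0$. For proper $X$ and $p>\beta+1$ he gave a pointed variant, which assumes that $X$ has a rational point at which the genuine action of $I$ on $\Delta_X^{p'}$ is trivial \cite[Theorem~1.1(4)]{Na18}. The size of the bound in (b) comes from the need to construct a suitable centre-free quotient of $\Delta_X^{p'}$. This leaves two questions.
\begin{enumerate}
\item Is there a criterion in arbitrary dimension, without a base point, in the range $p>b+1$?
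\item Is there a criterion in every residue characteristic?
\end{enumerate}

We answer both questions affirmatively when $K$ has characteristic $0$. For the first one, we combine the conditions of Oda--Tamagawa and of N\'eron--Ogg--Shafarevich.

\begin{theorem}[Theorems \ref{thm-potential} and \ref{thm-main}]\label{A}
Let $X$ be a hyperbolic polycurve over $K$ of any dimension, and assume that $p>b+1$.
\begin{enumerate}
\item $X$ has potentially good reduction if and only if $\omega_X$ is trivial on an open subgroup of $I$.
\item Suppose that $K$ has characteristic $0$ or that $X$ is proper. Then $X$ has good reduction if and only if $\omega_X$ is trivial and $I$ acts trivially on $\HH^*(X_\Kb,\Q_\ell)$ for all $\ell\ne p$.
\end{enumerate}
\end{theorem}

\begin{proposition}[Proposition \ref{prop-sharp}]
For every odd prime $p$, both statements of Theorem \ref{A} fail for some surface with $p=b+1$. If $p\ge5$, the surface can be taken to be proper.
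\end{proposition}

The cohomological condition becomes superfluous once $p$ exceeds a bound which is linear in the Euler characteristic.

\begin{theorem}[Theorem \ref{thm-pure}]\label{B}
Let $K$ have any characteristic, and assume that $p>N+1$. Then $X$ has good reduction if and only if $\omega_X$ is trivial. This applies whenever $p>2|\chi(X)|+1$, and for proper $X$ whenever $p>|\chi(X)|+1$.
\end{theorem}

For example, take a threefold built from proper curves of genus $2$. Then (b) requires $p>2^{262144}$, whereas Theorem \ref{B} applies for $p\ge11$ and Theorem \ref{A} for $p\ge7$. For $n\ge3$ and $b+1<p\le N+1$ we do not decide whether the cohomological condition in Theorem \ref{A} can be omitted.

For small $p$, passing to $\Delta_X^{p'}$ may kill the fundamental group of a fibre altogether. To answer question (2), we attach to the tower and to a prime $\ell$ a canonical virtually pro-$\ell$ quotient $\Delta_X^{[\ell]}$ of $\Delta_X$. For a curve it is the pro-$\ell$ fundamental group.

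\begin{theorem}[Theorem \ref{thm-allp}]\label{C}
Let $K$ have characteristic $0$, let $p$ be arbitrary, and let $\ell\ne p$. Then $X$ has good reduction if and only if $I\to\Out(\Delta_X^{[\ell]})$ is trivial.
\end{theorem}

\subsection{Outline of the paper}
\begin{enumerate}
\item Section \ref{sec-prelim} collects known results on monodromy and direct images for families of curves.
\item Section \ref{sec-exact} sets up the induction on $n$. As in \cite{Na18}, we use the centralizer of the geometric fundamental group. The obstruction to good reduction is the monodromy of a central element of $\Delta_{X_{n-1}}^{p'}$. We do not prove that this centre is trivial; we control its action instead. Deligne's semisimplicity theorem shows that the obstruction has finite order, which gives Theorem \ref{A}(1).
\item In Section \ref{sec-main} we detect an obstruction of finite order in the Euler characteristic, viewed as a virtual representation of $I$. We then give the examples and an application to smooth models.
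\item In Section \ref{sec-centre} we show that central elements act unipotently on local systems of small rank. The proof moves down the tower by means of universal extensions. This gives Theorem \ref{B}.
\item Section \ref{sec-allp} contains the proof of Theorem \ref{C}. Appendix \ref{app} contains three standard lemmas on a single curve.
\end{enumerate}

\subsection{Notations and Conventions}
\begin{enumerate}
\item $\Kb$ is a separable closure of $K$, and $\ell$ is a prime different from $p$.
\item For a geometrically connected $K$-variety $Z$ we put $\Delta_Z=\pi_1(Z_\Kb)$ and $\Pi_Z=\pi_1(Z)$. Base points are omitted.
\item $G^{p'}$ and $G^\ell$ are the maximal prime-to-$p$ and pro-$\ell$ quotients of a profinite group $G$. We put $\Pi_Z^{(p')}=\Pi_Z/\ker(\Delta_Z\to\Delta_Z^{p'})$.
\item A polycurve is always given with its tower. We set $b=N=0$ if $n\le1$. Empty products equal $1$.
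\item ``Potentially'' means after a finite separable extension of $K$.
\end{enumerate}

\section{Families of curves and their monodromy}\label{sec-prelim}

\subsection{The outer monodromy}
A \emph{hyperbolic curve} $f:C\to S$ is a complement $C=\bar C\setminus D$. Here $\bar f:\bar C\to S$ is a smooth proper curve with geometrically connected fibres of genus $g$, the divisor $D$ is finite \'etale of degree $r$ over $S$, and $e=2g-2+r>0$. The first Betti number of a fibre is $e+2$ if $r=0$, and $e+1$ otherwise. In both cases it is at most $2e$.

Let $S$ be connected and noetherian, with $\ell$ invertible on $S$. The pro-$\ell$ fundamental group $P$ of a geometric fibre is centre-free, and it is the maximal pro-$\ell$ quotient of the kernel of the surjection $\pi_1(C)\to\pi_1(S)$, cf.\ \cite[\S2]{St05}. Conjugation therefore gives homomorphisms
\[
\tilde\rho:\pi_1(C)\longrightarrow\Aut(P),\qquad \rho:\pi_1(S)\longrightarrow\Out(P),
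\]
which are compatible with base change in $S$.

\begin{thm}[Oda, Tamagawa, Moret-Bailly]\label{thm-ext}
Let $S$ be a dense open subscheme of a connected regular noetherian scheme $\cS$ on which $\ell$ is invertible. A hyperbolic curve over $S$ extends to a hyperbolic curve over $\cS$ if and only if $\rho$ factors through $\pi_1(\cS)$. Isomorphisms over $S$ between hyperbolic curves over $\cS$ extend uniquely.
\end{thm}

This combines \cite[Theorem~5.3]{Ta97} with the purity theorem of \cite{MB85}; see \cite[\S2]{St05} and \cite[\S7]{Na18}. By uniqueness and \'etale descent, neither good reduction nor potentially good reduction is affected by strict henselization. \emph{From now on $R$ is strictly henselian}, so that $I=\mathrm{Gal}(\Kb/K)$.

\begin{thm}[{\cite[\S3 and \S9]{Na18}}]\label{thm-sp}
Let $\cX$ be a hyperbolic polycurve over $R$ with generic fibre $X$. Then $\Delta_X^{p'}\to\pi_1(\cX)^{p'}$ is an isomorphism. In particular, $\omega_X$ is trivial.
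\end{thm}

We call $\ell$ \emph{primitive} if it generates $\F_p^\times$. There are infinitely many such primes, by Dirichlet's theorem.

\begin{lem}\label{lem-primitive}
If $\ell$ is primitive and $d<p-1$, then $\GL_d(\F_\ell)$ has order prime to $p$. If moreover $P$ is generated by $d$ elements, then $\Aut(P)$ is a pro-$p'$ group.
\end{lem}
\begin{proof}
None of the numbers $\ell^j-1$ with $1\le j\le d$ is divisible by $p$. The kernel of $\Aut(P)\to\GL(P^{\mathrm{ab}}/\ell)$ is a pro-$\ell$ group.
\end{proof}

\subsection{Direct images}\label{sub-direct}
Let $f:C\to S$ be a hyperbolic curve, where $S$ is connected and smooth over $R$, $K$ or $\Kb$. We use two standard consequences of Abhyankar's lemma and the Grothendieck--Ogg--Shafarevich formula, cf.\ \cite[XIII]{SGA1} and \cite[Th.\ finitude, Appendice]{SGA4h}.
\begin{itemize}
\item[(T1)] Let $V$ be a lisse $\F_\ell$-sheaf or $\bar\Q_\ell$-sheaf on $C$ which is tame along $D$. Then the sheaves $\RR^af_*V$ are lisse and commute with base change, and
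\[
\sum_a(-1)^a\rk\RR^af_*V=-e\rk V.
\]
\item[(T2)] A connected finite \'etale cover of $C$ which is tame along $D$ is a hyperbolic curve over a connected finite \'etale cover of $S$.
\end{itemize}
Tameness is automatic if $D$ is empty, if $K$ has characteristic $0$, or if the monodromy on the fibres is prime to $p$.

\begin{lem}\label{lem-unram}
Let $\cS$ be a hyperbolic polycurve over $R$ with generic fibre $S$. Assume that $K$ has characteristic $0$ or that $S$ is proper. For every lisse $\bar\Q_\ell$-sheaf $W$ on $\cS$, the group $I$ acts trivially on $\HH^*(S_\Kb,W)$, and
\[
\sum_a(-1)^a\dim\HH^a(S_\Kb,W)=\chi(S)\rk W.
\]
\end{lem}
\begin{proof}
Apply (T1) at each stage of the tower. The Leray spectral sequences give the formula. They also show that the higher direct images of $W$ on $\Spec R$ are lisse, hence constant.
\end{proof}

The next lemma is an algebraic form of the Becker--Gottlieb transfer.

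\begin{lem}\label{lem-transfer}
Let $f:C\to S$ be a hyperbolic curve over a smooth $\Kb$-variety. Then $f^*:\HH^*(S,\Q_\ell)\to\HH^*(C,\Q_\ell)$ is injective.
\end{lem}
\begin{proof}
Let $i:D\to\bar C$ be the inclusion and let $\lambda=c_1(\Omega^1_{\bar C/S}(D))$. This class has degree $e$ on the fibres, and $i^*\lambda=0$ by the residue isomorphism. If $f^*\alpha=0$, the Gysin sequence gives $\bar f^*\alpha=i_*\gamma$ for some $\gamma$. Hence
\[
e\,\alpha=\bar f_*(\lambda\cup\bar f^*\alpha)=\bar f_*i_*(i^*\lambda\cup\gamma)=0.\qedhere
\]
\end{proof}

\section{Exact sequences over a base with good reduction}\label{sec-exact}

\subsection{The splitting and the central obstruction}\label{sub-setting}
Let $X$ be as in \eqref{eq-tower} with $n\ge1$, and assume that $p>b+1$. Put $S=X_{n-1}$ and let $f:X\to S$ be the last projection. Fix a primitive $\ell$, and let $P$, $\tilde\rho$, $\rho$ be attached to $f$. The geometric monodromy group
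\[
M=\rho(\Delta_S)\subset\Out(P)
\]
is a pro-$p'$ group: it is trivial if $n=1$, and Lemma \ref{lem-primitive} applies otherwise. Its preimage in $\Aut(P)$ is $\tilde\rho(\Delta_X)$, which is then pro-$p'$ as well. Thus $\rho$ factors through $\Pi_S^{(p')}$, and $\tilde\rho$ through $\Pi_X^{(p')}$.

Assume that $S$ has good reduction, with model $\cS$. By Theorem \ref{thm-sp}, the sequence
\[
1\longrightarrow\Delta_S^{p'}\longrightarrow\Pi_S^{(p')}\longrightarrow I\longrightarrow1
\]
has the retraction $\Pi_S^{(p')}\to\pi_1(\cS)^{p'}$. If $J$ denotes its kernel, then
\begin{equation}\label{eq-split}
\Pi_S^{(p')}=\Delta_S^{p'}\times J,\qquad J\xrightarrow{\ \sim\ }I.
\end{equation}
Let $j_\sigma\in J$ be the lift of $\sigma\in I$. The ring $R$ is strictly henselian and $\cS$ is smooth with non-empty special fibre, so we may choose $x\in\cS(R)$. Let $C_x$ be the fibre of $f$ over the corresponding $K$-point.

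\begin{lem}\label{lem-fibre}
The outer action of $I$ on the pro-$\ell$ fundamental group of $C_{x,\Kb}$ is $\sigma\mapsto\rho(j_\sigma)$. If $C_x$ has good reduction, then so does $X$.
\end{lem}
\begin{proof}
The section $I\to\Pi_S$ defined by $x$ becomes trivial in $\pi_1(\cS)$, because $\Spec R$ is simply connected. It therefore induces $\sigma\mapsto j_\sigma$, which proves the first claim. If $C_x$ has good reduction, then $\rho(J)=1$. Hence $\rho$ factors through $\pi_1(\cS)$, and Theorem \ref{thm-ext} applies.
\end{proof}

\begin{lem}\label{lem-central}
If $\omega_X(\sigma)=1$, then $\rho(j_\sigma)=\rho(z)$ for some central element $z$ of $\Delta_S^{p'}$.
\end{lem}
\begin{proof}
By assumption, $\sigma$ has a lift $\tau\in\Pi_X^{(p')}$ which centralizes $\Delta_X^{p'}$. Then $\tilde\rho(\tau)$ commutes with $\Inn(P)$. As $P$ is centre-free, $\tilde\rho(\tau)=1$. The image $\bar\tau$ of $\tau$ in $\Pi_S^{(p')}$ thus satisfies $\rho(\bar\tau)=1$. It also centralizes $\Delta_S^{p'}$, so by \eqref{eq-split} it has the form $z^{-1}j_\sigma$ with $z$ central in $\Delta_S^{p'}$.
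\end{proof}

\subsection{Potentially good reduction}

\begin{prop}\label{prop-potential}
In the situation of \ref{sub-setting}, suppose that $\omega_X$ is trivial on an open subgroup $I_0\subset I$. Then $C_x$ has potentially good reduction.
\end{prop}
\begin{proof}
Let $P'\subset P$ be a characteristic open subgroup, and let $\bar C'_x$ be the smooth compactification of the corresponding cover of $C_{x,\Kb}$. By Lemma \ref{lem-covers}, it is enough to show that the Jacobian of $\bar C'_x$ has potentially good reduction for every such $P'$.

Let $V$ be the rational $\ell$-adic Tate module of this Jacobian. It is the quotient of $(P')^{\mathrm{ab}}\otimes\Q_\ell$ by the span of the inertia groups at the punctures. The group $A=\tilde\rho(\Delta_X)$ permutes these inertia groups, so it acts on $V$. Its subgroup $\Inn(P)$ acts through the finite group $P/P'$. Let $\mathbf A$ be the Zariski closure of the image of $A$ in $\GL(V)$.

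\smallskip\noindent\emph{Step 1. The identity component $\mathbf A^\circ$ is reductive.}
Let $\Delta'$ be the quotient of $\Delta_X$ which is an extension of $\Delta_S$ by $P$. Since $P/P'$ is finite, there is an open subgroup $\Theta\subset\Delta'$ with $\Theta\cap P=P'$. By (T2), the corresponding cover of $X_\Kb$ is a hyperbolic curve over a connected finite \'etale cover $S'$ of $S_\Kb$. Its compactification has $\bar C'_x$ as a fibre, and $\Theta$ acts on $V$ through the monodromy of this smooth proper family over $S'$. This action is semisimple by \cite[Corollaire~3.4.13]{De80}. The image of $\Theta$ has finite index in $A$, so $\mathbf A^\circ$ is reductive.

\smallskip\noindent\emph{Step 2. An open subgroup of $I$ acts trivially on $V$.}
Choose an open subgroup $I_1\subset I_0$ such that, over its fixed field, the cover is defined and the Jacobian has semistable reduction. Let $\sigma\in I_1$. It acts on $V$ by a unipotent operator $u$, which is induced by a lift $a\in\Aut(P)$ of $\rho(j_\sigma)$.

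By Lemma \ref{lem-central}, $\rho(j_\sigma)$ lies in the centre of $M$. Hence $a\in A$ and $[a,A]\subset\Inn(P)$. The first property gives $u\in\mathbf A$, and so $u\in\mathbf A^\circ$ because $u$ is unipotent. By the second property, the morphism $g\mapsto[u,g]$ takes finitely many values on $\mathbf A$, so it is trivial on $\mathbf A^\circ$. Thus $u$ is a central unipotent element of a connected reductive group, and $u=1$.

The criterion of N\'eron--Ogg--Shafarevich now finishes the proof.
\end{proof}

\begin{thm}\label{thm-potential}
Let $X$ be a hyperbolic polycurve over $K$ with $p>b+1$. Then $X$ has potentially good reduction if and only if $\omega_X$ is trivial on an open subgroup of $I$.
\end{thm}
\begin{proof}
The condition is necessary by Theorem \ref{thm-sp}. For the converse we use induction on $n$, starting from $n=0$. The condition passes to $S=X_{n-1}$, since $\Delta_S^{p'}$ is a quotient of $\Delta_X^{p'}$. After extending $K$, we may therefore assume that $S$ has good reduction. By Proposition \ref{prop-potential}, the curve $C_x$ has good reduction after a further extension. Lemma \ref{lem-fibre} then applies.
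\end{proof}

\section{The criterion for $p>b+1$}\label{sec-main}

\subsection{Ramification in the Euler characteristic}

\begin{thm}\label{thm-main}
Let $X$ be a hyperbolic polycurve over $K$ with $p>b+1$. Assume that $K$ has characteristic $0$ or that $X$ is proper. The following are equivalent.
\begin{enumerate}
\item $X$ has good reduction.
\item $\omega_X$ is trivial, and $I$ acts trivially on $\HH^*(X_\Kb,\Q_\ell)$ for all $\ell\ne p$.
\item $\omega_X$ is trivial on an open subgroup, and $I$ acts trivially on $\HH^*(X_\Kb,\Q_\ell)$ for one primitive $\ell$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{thm-sp} and Lemma \ref{lem-unram} give (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear.

We prove (3)$\Rightarrow$(1) by induction on $n$. By Lemma \ref{lem-transfer}, condition (3) passes to $S=X_{n-1}$. So $S$ has good reduction, and we are in the situation of \ref{sub-setting} for the given $\ell$. By Proposition \ref{prop-potential}, $C_x$ has potentially good reduction. In particular, $\rho(J)$ is finite.

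The sheaf $V=\RR^1f_*\bar\Q_\ell$ is a representation of the product \eqref{eq-split}, and $J$ acts on it through a finite group. Hence
\[
V=\bigoplus_\theta W_\theta\otimes\theta,
\]
where $\theta$ runs over the irreducible representations of $I$ with finite image, and $W_\theta$ is a representation of $\Pi_S^{(p')}/J=\pi_1(\cS)^{p'}$. Each $W_\theta$ is thus a lisse sheaf on $\cS$. We obtain isomorphisms of $I$-modules
\[
\HH^a(S_\Kb,V)=\bigoplus_\theta\HH^a(S_\Kb,W_\theta)\otimes\theta,
\]
and $I$ acts trivially on $\HH^a(S_\Kb,W_\theta)$ by Lemma \ref{lem-unram}.

The other direct images are $f_*\bar\Q_\ell=\bar\Q_\ell$ and $\RR^2f_*\bar\Q_\ell$, which is $\bar\Q_\ell(-1)$ or $0$. They extend to $\cS$, so $I$ acts trivially on their cohomology. By the Leray spectral sequence and Lemma \ref{lem-unram}, a non-trivial $\theta$ therefore occurs in the virtual representation $\sum_a(-1)^a[\HH^a(X_\Kb,\bar\Q_\ell)]$ with multiplicity
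\[
-\chi(S)\rk W_\theta.
\]
This multiplicity is zero by assumption, whereas $\chi(S)\ne0$. Hence $W_\theta=0$ for all non-trivial $\theta$. In other words, $I$ acts trivially on $\HH^1(C_{x,\Kb},\Q_\ell)$. By Lemma \ref{lem-H1}, $C_x$ has good reduction, and by Lemma \ref{lem-fibre} so does $X$.
\end{proof}

\subsection{Sharpness of the bound}
An example in which a naive analogue of the Oda--Tamagawa criterion fails is given in \cite[\S8]{Na18}. We need examples with $p=b+1$ whose cohomology is unramified as well.

\begin{prop}\label{prop-sharp}
Let $p$ be odd. Over a finite extension $K$ of $W(\bar\F_p)[1/p]$ there is a hyperbolic polycurve $X$ of dimension $2$, with $b_1\le b_2=p-1$, such that:
\begin{enumerate}
\item $\omega_X$ is trivial;
\item $I$ acts trivially on $\HH^*(X_\Kb,\Q_\ell)$ for all $\ell\ne p$;
\item $X$ does not have potentially good reduction.
\end{enumerate}
If $p\ge5$, there is a proper example.
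\end{prop}
\begin{proof}
Assume that $K$ contains the $p$-th roots of unity, and let $G=\mu_p(K)$. We choose a curve $B$ with a good model $\mathcal B$, a geometrically connected \'etale $G$-cover $B'\to B$, and a curve $C$ with a faithful action of $G$. Then we put
\[
X=(B'\times C)/G\longrightarrow B.
\]

\smallskip\noindent\emph{Case 1.} Let $B=\mathbb P^1\setminus\{0,1,\infty\}$, let $B'=\mathbb G_m\setminus\mu_p$ with the map $u\mapsto u^p$, and let $C=\mathbb P^1\setminus\mu_p$. The groups $\HH^1$ of $B'_\Kb$ and $C_\Kb$ are sums of copies of $\Q_\ell(-1)$, so $I$ acts trivially on them. Over any finite extension of $R$, the normalization of $\mathcal B$ in $B'$ is still given by $u\mapsto u^p$, so it is not \'etale.

\smallskip\noindent\emph{Case 2} ($p\ge5$). Let $\mathcal B$ be smooth and proper of genus $2$. The group $\HH^1(-,\Z/p)$ has dimension $4$ for the geometric generic fibre, and at most $2$ for the special fibre. After extending $K$, we can therefore choose $B'$ so that it does not extend to an \'etale cover of $\mathcal B$ over any finite extension of $R$. The Jacobian of $B'$ nevertheless has potentially good reduction. Indeed, this holds for every \'etale Galois cover of $p$-power degree of a proper curve with good reduction \cite[Th\'eor\`eme~1]{Ra90}.

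Let $C$ be the smooth proper curve $y^p=t(t-1)$, of genus $(p-1)/2$. Its Jacobian has complex multiplication, hence potentially good reduction \cite{ST68}. We extend $K$ so that both Jacobians have good reduction.

\smallskip
In both cases $b_2=p-1$, and (2) follows from the K\"unneth formula.

To prove (3), note that $G$ acts faithfully on $\HH^1(C_\Kb,\Q_\ell)$ by Lemma \ref{lem-aut}. So the geometric monodromy of $\RR^1f_*\Q_\ell$ cuts out the cover $B'_\Kb$. If $X$ had potentially good reduction, this sheaf would extend to $\mathcal B$ over a finite extension of $R$. Then $B'$ would extend to an \'etale cover, contrary to our choice.

It remains to prove (1). We have $\Delta_X=\Delta_B\times_G\Gamma$, where $\Gamma$ is the fundamental group of the orbifold $[C_\Kb/G]$. This orbifold is an affine line with two points of order $p$ in Case 1, and a projective line with three such points in Case 2. Fix a generator $\zeta$ of $G$. Then $\Gamma$ is topologically generated by the set $\Sigma$ of its elements of order $p$ which map to $\zeta$.

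Let $\Gamma_0$ be the closed subgroup generated by the elements $s^{-1}s'$ with $s,s'\in\Sigma$. It is normal in $\Gamma$ and contained in $\Delta_C$. The quotient $\Gamma/\Gamma_0$ is generated by one element of order at most $p$, so $\Gamma_0=\Delta_C$.

Choose a lift $a\in\Delta_B$ of $\zeta$ which generates a pro-$p$ group. For every $s\in\Sigma$, the element $(a,s)\in\Delta_X$ generates a pro-$p$ group, so it is trivial in $\Delta_X^{p'}$. Hence so is every $(1,s^{-1}s')$, and thus all of $\Delta_C$. This gives $\Delta_X^{p'}=\Delta_B^{p'}$. The outer action on this group is trivial because $B$ has good reduction.
\end{proof}

\subsection{An application}
For a proper polycurve one may also ask for a smooth proper model with no tower. Nagamachi and Takamatsu show that the two notions of good reduction agree when $p$ exceeds the bound (b) of the introduction \cite[Theorem~0.2]{NT19}. Theorem \ref{thm-main} gives a linear bound; compare also the pointed criterion \cite[Theorem~1.1(4)]{Na18}.

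\begin{cor}
Let $X$ be a proper hyperbolic polycurve with $p>b+1$. If $X$ has a smooth proper model $\cX$ over $R$, then the tower of $X$ extends to a structure of hyperbolic polycurve on $\cX$.
\end{cor}
\begin{proof}
Specialization of the fundamental group \cite[X]{SGA1} and smooth proper base change give condition (2) of Theorem \ref{thm-main}. So the tower extends over $R$. By \cite[Theorem~1.11]{NT19}, every smooth proper model is isomorphic to the resulting one.
\end{proof}

\section{The centre of the prime-to-$p$ fundamental group}\label{sec-centre}

The fundamental group of a finite aspherical complex with non-zero Euler characteristic has trivial centre \cite{Go65}. This theorem does not apply to $\Delta_S^{p'}$, whose cohomology need not be that of $S$. We prove a substitute for representations of small rank. In this section a \emph{local system} is a lisse sheaf of finite-dimensional $\F_\ell$-vector spaces.

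\subsection{The universal extension}
The following is an \'etale version of a construction for connections due to Esnault and Hai \cite[Theorem~4.2]{EH06}; see \cite[\S5.2]{HBB26} for families over a curve.

\begin{lem}\label{lem-universal}
Let $f:C\to T$ be a hyperbolic curve over a smooth connected $\Kb$-variety, with fibres $F$ of Euler characteristic $-e$. Let $V$ be an irreducible local system on $C$ with prime-to-$p$ monodromy, which is not pulled back from $T$. Then $W=\RR^1f_*V$ is a local system of rank $e\rk V$, and there is an extension
\begin{equation}\label{eq-universal}
0\longrightarrow V\longrightarrow E\longrightarrow f^*W\longrightarrow0
\end{equation}
whose connecting map $W\to\RR^1f_*V$ is the identity. If $W$ has prime-to-$p$ monodromy, then so does $E$.
\end{lem}
\begin{proof}
By (T1), $f^*f_*V$ is a local subsystem of $V$. It is not all of $V$, so $f_*V=0$. The same holds for $V^\vee$. Hence $\RR^2f_*V=0$, by Poincar\'e duality if $F$ is proper and by affineness otherwise. Now (T1) gives the rank of $W$.

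Since $f_*(V\otimes f^*W^\vee)=0$, the Leray spectral sequence gives
\[
\mathrm{Ext}^1_C(f^*W,V)=\HH^1(C,V\otimes f^*W^\vee)\cong\HH^0(T,W\otimes W^\vee).
\]
This isomorphism sends an extension to its connecting map, and we take the preimage of the identity. The monodromy group of $E$ is an extension of that of $V\oplus f^*W$ by an $\ell$-group, which proves the last claim.
\end{proof}

\subsection{The action of central elements}

\begin{prop}\label{prop-centre}
Let $S$ be a hyperbolic polycurve of dimension $m$ over $\Kb$, whose fibres have Euler characteristics $-e_1,\dots,-e_m$. Let $\ell$ be primitive, and let $V$ be a local system on $S$ with
\[
e_2\cdots e_m\rk V<p-1.
\]
Then $V$ is a representation of $\pi_1(S)^{p'}$, and every central element $z$ of this group acts unipotently on $V$.
\end{prop}
\begin{proof}
The first claim follows from Lemma \ref{lem-primitive}. We prove the second by induction on $m$, the case $m=0$ being trivial. We may assume that $V$ is irreducible. As $z$ is central, it defines an endomorphism $z_V$ of $V$, and $z_V-1$ is either zero or invertible. Suppose that it is invertible.

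Let $f:S\to T$ be the last projection. The image $\bar z$ of $z$ in $\pi_1(T)^{p'}$ is central. If $V$ is pulled back from $T$, the induction hypothesis gives a contradiction. Otherwise, form the extension \eqref{eq-universal}.

\smallskip\noindent\textbf{Claim.} \emph{The non-zero local system $W=\RR^1f_*V$ has prime-to-$p$ monodromy, and $\bar z$ acts unipotently on it.}

\smallskip\noindent\emph{Verification.} If $m=1$, then $T$ is a point and there is nothing to prove. If $m\ge2$, then
\[
e_2\cdots e_{m-1}\rk W=e_2\cdots e_m\rk V<p-1,
\]
and the induction hypothesis applies.

\smallskip
By Lemma \ref{lem-universal}, $E$ is therefore a representation of $\pi_1(S)^{p'}$. So $z$ defines an endomorphism of the exact sequence \eqref{eq-universal}, equal to $z_V$ on $V$ and to $f^*\bar z_W$ on $f^*W$. The connecting map is natural and is the identity, whence
\[
\bar z_W-1=\RR^1f_*(z_V-1).
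\]
The left side is nilpotent by the Claim, and the right side is invertible. This is impossible, since $W\ne0$.
\end{proof}

\subsection{The criterion without cohomology}

\begin{thm}\label{thm-pure}
Let $X$ be a hyperbolic polycurve over $K$ with $p>N+1$. Then $X$ has good reduction if and only if $\omega_X$ is trivial. Moreover $N\le2|\chi(X)|$, and $N\le|\chi(X)|$ if $X$ is proper.
\end{thm}
\begin{proof}
Since $b_i\le2e_i$, we have $N\le2e_2\cdots e_n$. This gives both inequalities, because $e_1\ge2$ in the proper case.

By Theorem \ref{thm-sp}, it remains to show that the triviality of $\omega_X$ implies good reduction. By induction on $n$, we may assume that $S=X_{n-1}$ has good reduction. Note that $b\le N$. If $n=1$ we apply Theorem \ref{thm-ext}, so let $n\ge2$. Choose a primitive $\ell>b_n+1$, and use the notation of \ref{sub-setting}.

By Proposition \ref{prop-potential}, $C_x$ has potentially good reduction. Hence every $\sigma\in I$ acts on $P^{\mathrm{ab}}\cong\Z_\ell^{b_n}$ by an operator $g$ of finite order. By Lemma \ref{lem-central}, $g$ is also the action of a central element of $\Delta_S^{p'}$. Proposition \ref{prop-centre} applies to the local system $P^{\mathrm{ab}}/\ell$ on $S_\Kb$, because
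\[
e_2\cdots e_{n-1}b_n\le N<p-1.
\]
So $g$ is unipotent modulo $\ell$, and its order is a power of $\ell$.

The $\ell$-th cyclotomic polynomial is irreducible over $\Q_\ell$ and has degree $\ell-1>b_n$. Thus $\GL_{b_n}(\Q_\ell)$ has no element of order $\ell$, and $g=1$. We conclude by Lemmas \ref{lem-H1} and \ref{lem-fibre}.
\end{proof}

\section{Arbitrary residue characteristic}\label{sec-allp}

In this section $K$ has characteristic $0$, and $\ell\ne p$ is arbitrary. For a polycurve $X$ the sequences
\[
1\longrightarrow F_i\longrightarrow\Delta_{X_i}\longrightarrow\Delta_{X_{i-1}}\longrightarrow1
\]
are exact, where $F_i$ is the fundamental group of a geometric fibre \cite[\S2]{Ho14}.

\subsection{Adapted subgroups}
Let $U\subset\Delta_X$ be an open subgroup which is normal in $\Pi_X$. Write $U_i$ for its image in $\Delta_{X_i}$, and put
\[
P_i=(U_i\cap F_i)^\ell,\qquad \Delta_X(U)=\Delta_X/\ker(U\to U^\ell).
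\]
The group $\Pi_X$ acts on $\Delta_X(U)$ by conjugation.

\begin{defn}
We call $U$ \emph{adapted} if, for every $i$, it acts on $\HH^1(U_i\cap F_i,\F_\ell)$ through an $\ell$-group.
\end{defn}

There is a canonical adapted subgroup. Put $U^{(n)}=\Delta_X$. For $i=n,n-1,\dots,2$, let $U^{(i-1)}$ be the kernel of the action of $U^{(i)}$ on $\HH^1(U^{(i)}_i\cap F_i,\F_\ell)$. It is again normal in $\Pi_X$. This action factors through $U^{(i)}_{i-1}$, so the step does not change the fibre groups at the stages $i,\dots,n$. Hence $U^{(1)}$ is adapted, and we define
\[
\Delta_X^{[\ell]}=\Delta_X(U^{(1)}).
\]

\begin{lem}\label{lem-adapted}
Let $U$ be adapted. Then the sequences $1\to P_i\to U_i^\ell\to U_{i-1}^\ell\to1$ are exact, and $\Delta_X(U)$ is centre-free.
\end{lem}
\begin{proof}
Pro-$\ell$ completion is right exact. The map $U_i\to\Aut(P_i)$ has pro-$\ell$ image, so it factors through $U_i^\ell$. Since $P_i$ is centre-free, $P_i\to U_i^\ell$ is injective.

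Let $z$ be central in $\Delta_X(U)$. By induction on $n$, its image in $\Delta_{X_{n-1}}(U_{n-1})$ is trivial. So $z$ is the image of some $\gamma\in F_n$, and $\gamma$ acts trivially on $P_n$. By Lemma \ref{lem-aut}, $\gamma$ defines the trivial deck transformation of the cover given by $U\cap F_n$. Thus $\gamma\in U\cap F_n$, and $z$ is a central element of $P_n$. Hence $z=1$.
\end{proof}

Suppose that $X$ has a good model $\cX$. By (T2), a connected finite \'etale cover of $\cX$ is again a hyperbolic polycurve over $R$. In particular, its generic fibre is geometrically connected, so $\Delta_X\to\pi_1(\cX)$ is surjective. We say that $U$ \emph{extends} if it is the preimage of an open subgroup of $\pi_1(\cX)$.

\begin{lem}\label{lem-extends}
If $U$ extends, then $\Delta_X\to\Delta_X(U)$ factors through $\pi_1(\cX)$, and the outer action of $I$ on $\Delta_X(U)$ is trivial.
\end{lem}
\begin{proof}
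Let $\cY\to\cX$ be the corresponding Galois cover. Its group is $\Delta_X/U$, and Theorem \ref{thm-sp} for $\cY$ gives $U^\ell\cong\pi_1(\cY)^\ell$. Hence
\[
\Delta_X(U)\cong\pi_1(\cX)\big/\ker\bigl(\pi_1(\cY)\to\pi_1(\cY)^\ell\bigr).
\]
Thus $\Delta_X\to\Delta_X(U)$ extends to a homomorphism on $\Pi_X$, and so $\Pi_X$ acts by inner automorphisms.
\end{proof}

\subsection{Quotients of families of curves}

\begin{lem}\label{lem-quotient}
Let $\cT$ be a connected smooth quasi-projective $R$-scheme, and let $\cY=\bar\cY\setminus D$ be a hyperbolic curve over $\cT$. Let $H$ be a finite group of $\cT$-automorphisms of $(\bar\cY,D)$ which acts freely on $\cY_K$. Then $H$ acts freely on $\cY$, and $\cY/H$ is a hyperbolic curve over $\cT$.
\end{lem}
\begin{proof}
Let $h\in H$ with $h\ne1$. The automorphism scheme of $(\bar\cY,D)$ is finite and unramified over $\cT$ \cite{DM69,Kn83}, so $h$ is non-trivial on every fibre. Its fixed scheme $Z\subset\bar\cY$ is therefore a relative effective Cartier divisor, and in particular is flat over $\cT$.

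The generic fibre of $Z\to\cT$ is reduced, since the characteristic is $0$, and it is contained in $D$. By flatness, $Z$ is a closed subscheme of $D$. So $h$ has no fixed point on $\cY$, and its fixed points on every fibre of $\bar\cY$ are simple.

It follows that the stabilizer of a geometric point of $D$ acts faithfully on the tangent line of the fibre. It is thus cyclic, of order $m$ invertible at that point. \'Etale locally the quotient map is $u\mapsto u^m$, where $u$ is an equation of $D$. Hence $\bar\cY/H$ is a smooth proper curve over $\cT$, and the reduced image of $D$ is finite \'etale over $\cT$. The quotient is hyperbolic because its generic fibre is.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{thm-allp}
Let $X$ be a hyperbolic polycurve over $K$, where $K$ has characteristic $0$. The following are equivalent.
\begin{enumerate}
\item $X$ has good reduction.
\item The outer action of $I$ on $\Delta_X^{[\ell]}$ is trivial.
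\item The outer action of $I$ on $\Delta_X(U)$ is trivial for some adapted $U$.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2). By Lemma \ref{lem-extends}, it suffices to show that every $U^{(i)}$ extends. This is clear for $i=n$. Suppose that $U^{(i)}$ comes from a cover $\cY\to\cX$. The first direct image of $\F_\ell$ along $\cY_i\to\cY_{i-1}$ is lisse by (T1). Pull it back to $\cY$. The kernel of its monodromy is an open subgroup of $\pi_1(\cY)$, whose preimage in $\Delta_X$ is $U^{(i-1)}$.

The implication (2)$\Rightarrow$(3) is clear. Assuming (3), we prove by induction on $n$ that $X$ has good reduction \emph{and} that $U$ extends. The case $n=0$ is trivial. Put $S=X_{n-1}$.

\smallskip\noindent\emph{Step 1. The cover is defined over $K$.}
By assumption and Lemma \ref{lem-adapted}, conjugation defines homomorphisms
\[
r:\Pi_X\longrightarrow\Inn\Delta_X(U)=\Delta_X(U),\qquad r_S:\Pi_S\longrightarrow\Delta_S(U_{n-1}).
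\]
As the targets are centre-free, these are the unique extensions of the quotient maps on $\Delta_X$ and $\Delta_S$, and they are compatible with each other.

Composing them with the projections to $G=\Delta_X/U$ and $G_S=\Delta_S/U_{n-1}$ gives geometrically connected Galois covers $Y\to X$ and $T\to S$. By (T2), $Y\to T$ is a hyperbolic curve. The pro-$\ell$ fundamental group of its fibre is $P_n$.

\smallskip\noindent\emph{Step 2. The cover has good reduction.}
By induction, $S$ has a good model $\cS$ and $U_{n-1}$ extends. Lemma \ref{lem-extends} and the uniqueness of $r_S$ show that $r_S$ factors through $\pi_1(\cS)$. Thus $T$ is the generic fibre of an \'etale $G_S$-cover $\cT\to\cS$.

An element $\gamma\in\Pi_Y$ acts on $P_n\subset U^\ell$ as conjugation by $r(\gamma)\in U^\ell$. By the exact sequence of Lemma \ref{lem-adapted}, its class in $\Out(P_n)$ depends only on the image of $r(\gamma)$ in $U_{n-1}^\ell$. So the outer monodromy of $Y\to T$ factors through $r_S$, hence through $\pi_1(\cT)$. By Theorem \ref{thm-ext}, $Y$ extends to a hyperbolic curve $\cY\to\cT$, and the action of $G$ extends to $\cY$.

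\smallskip\noindent\emph{Step 3. Descent.}
Let $H=\ker(G\to G_S)$. By Lemma \ref{lem-quotient}, $H$ acts freely on $\cY$ and $\cY/H$ is a hyperbolic curve over $\cT$. Since $\cT\to\cS$ is a $G_S$-torsor, $G$ acts freely on $\cY$, and $\cX=\cY/G$ is a hyperbolic curve over $\cS$ with generic fibre $X$. Thus $X$ has good reduction. The map $\cY\to\cX$ is finite \'etale, so $U$ extends.
\end{proof}

\appendix

\section{Reduction of a single curve}\label{app}

The lemmas below are well known in the theory surrounding the Oda--Tamagawa criterion. We include proofs in the form needed above.

\subsection{Automorphisms}

\begin{lem}\label{lem-aut}
An automorphism of a hyperbolic curve over an algebraically closed field of characteristic different from $\ell$ is trivial if it acts trivially on $\HH^1(-,\Q_\ell)$.
\end{lem}
\begin{proof}
By the residue sequence, the automorphism fixes every puncture and acts trivially on the Tate module of the Jacobian. It is therefore trivial on the Jacobian. If $g\ge2$, this forces it to be the identity. If $g=1$, it is a translation with a fixed point. If $g=0$, it fixes three points.
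\end{proof}

\begin{lem}\label{lem-H1}
Let $C$ be a hyperbolic curve over $K$ with potentially good reduction. If $I$ acts trivially on $\HH^1(C_\Kb,\Q_\ell)$, then $C$ has good reduction.
\end{lem}
\begin{proof}
Take a good model over a finite Galois extension of $K$. By uniqueness, $I$ acts on this model. It acts trivially on the residue field, so it acts on the geometric special fibre by automorphisms of hyperbolic curves. Under the specialization isomorphism, these induce the outer action of $I$ on the pro-$\ell$ fundamental group. They are trivial by Lemma \ref{lem-aut}, and Theorem \ref{thm-ext} applies.
\end{proof}

\subsection{Jacobians of covers}

\begin{lem}\label{lem-covers}
Let $C$ be a hyperbolic curve over $K$, and let $P=\Delta_C^\ell$. Suppose that, for every characteristic open subgroup $P'\subset P$, the Jacobian of the corresponding compactified cover has potentially good reduction. Then $C$ has potentially good reduction.
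\end{lem}
\begin{proof}
After extending $K$, the pointed curve $(\bar C,D)$ has a stable model \cite{DM69,Kn83}. Suppose that its special fibre is singular.

We use the description of prime-to-$p$ covers by admissible covers of the special fibre, cf.\ \cite{Sa97,Mo07}. The group $P$ is the pro-$\ell$ completion of the fundamental group of a topological surface $\Sigma$. This surface is glued from hyperbolic surfaces $\Sigma_v$, indexed by the components of the special fibre, along circles indexed by the nodes $c$. For a finite quotient $G$ of $P$, let $G_v$ and $G_c$ be the images of the corresponding fundamental groups. Over a finite extension of $K$, the compactified $G$-cover has a semistable model whose dual graph has vertex set $\coprod_vG/G_v$ and edge set $\coprod_cG/G_c$.

The groups $\pi_1(\Sigma_v)$ are non-abelian and inject into $\pi_1(\Sigma)$, which is residually a finite $\ell$-group. We can therefore choose $G=P/P'$ so that every $G_v$ is non-abelian. The groups $G_c$ are cyclic, so $[G_v:G_c]\ge2$ for every branch of a node $c$ on $v$. Every vertex of the dual graph of the cover thus has valence at least $2$, and the graph contains a cycle. The reduction of the Jacobian then has positive toric rank, a contradiction.
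\end{proof}

\end{document}
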